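# Simultaneous inference for time-varying models with heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simultaneous confidence bands for the parameter curves of time-varying AR-ARCH and GARCH models. For tvGARCH processes, the fourth moment condition of Karmakar, Richter and Wu is replaced by negativity of the top Lyapunov exponent, so integrated and infinite-variance models are included. A tempered local quasi-likelihood gives valid bands on the whole time interval, for every bandwidth $n^{-\kappa}$ with $1/7<\kappa<1$, as soon as the innovations have more than four moments. The coverage error is polynomially small. For the ordinary Gaussian quasi-likelihood of a tvGARCH model with regularly varying innovations, we find a necessary and sufficient condition for the Gumbel limit. With Student innovations and bandwidth $n^{-1/5}$, it holds exactly when there are at least five degrees of freedom.

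**Keywords:** Time-varying GARCH, simultaneous confidence band, Lyapunov exponent, Gaussian approximation, heavy tails.

## 1. Introduction

The dynamics of a long time series rarely stay fixed. A common response is to let the parameters of a stationary model depend smoothly on rescaled time. Questions about the shape of such a curve, for instance whether it is constant, concern all time points at once and call for a simultaneous confidence band (SCB).

Pointwise theory is well developed. Dahlhaus and Subba Rao (2006) treated tvARCH models, and Subba Rao (2006) proved local stationarity of tvGARCH processes with finite variance. General nonlinear models were studied by Dahlhaus, Richter and Wu (2019), Bardet, Doukhan and Wintenberger (2022) and Kristensen and Lee (2019).

Bands for time-varying linear regression are due to Zhou and Wu (2010). Karmakar, Richter and Wu (2022), henceforth KRW, extended them to local linear quasi-likelihood estimators in AR-ARCH and GARCH models. Their main result, Theorem 3.3 in the arXiv version to which all our references apply, states a Gumbel limit on $[b,1-b]$ for bandwidths $b=n^{-\kappa}$, $1/7<\kappa<1/2$. Gao, Peng, Wu and Yan (2024) carried this over to multivariate causal processes. Their general theorem assumes contraction in $L^r$ with $r\ge6$, and again $\kappa<1/2$.

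The cost of such moment assumptions is clear in the tvGARCH(1,1) model
$$Y_i=\sigma_i\zeta_i,\qquad \sigma_i^2=\alpha_0(i/n)+\alpha_1(i/n)Y_{i-1}^2+\beta_1(i/n)\sigma_{i-1}^2 .$$
KRW require
$$\beta_1(t)^2+2\alpha_1(t)\beta_1(t)+\alpha_1(t)^2\,\mathbb E\zeta_0^4<1. \tag{1.1}$$
They suggest that $\alpha_1+\beta_1<1$ might suffice, but note that this would need a different bias analysis and a different notion of local stationarity. They also leave open the Gumbel limit on the full interval. With constant parameters, by contrast, asymptotic normality needs no restriction on $(\alpha_1,\beta_1)$ beyond positivity and
$$\mathbb E\log(\alpha_1\zeta_0^2+\beta_1)<0 ; \tag{1.2}$$
see Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004). The gap matters because fitted values of $\alpha_1+\beta_1$ are often close to one.

This paper makes three contributions.

1. **Weaker model assumptions.** We replace (1.1) by (1.2), and by its analogue for GARCH models of any order. The key fact is that the *logarithm* of the volatility is locally stationary at the Lipschitz rate in every $L^\omega$, even when the volatility has no mean (Proposition A.1). For heteroscedastic AR-ARCH models, we lower the moment requirement of KRW from more than six to more than four.

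2. **All polynomial bandwidths with $1/7<\kappa<1$, on all of $[0,1]$.** We temper the Gaussian loss at the level $\sqrt{nb}/\log n$, which does not depend on the tails. The maximal deviation then has the Gumbel limit stated by KRW (Theorem 3.2). A feasible band has polynomially small coverage error (Corollary 4.2).

3. **The exact range of the Gaussian quasi-likelihood.** For tvGARCH models with regularly varying innovations, the Gumbel limit holds without tempering if and only if $n\mathbb P(\zeta_0^2>\sqrt{nb\log n})\to0$ (Theorem 3.3). In particular, Theorem 3.3 of KRW needs an additional hypothesis linking the bandwidth to the tails.

Several ingredients are borrowed. The use of a small fractional moment for GARCH processes comes from Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004), and the coupling from Wu (2005). We expand the score around $\theta(i/n)$, as do KRW and Kristensen and Lee (2019). Our loss is of the type introduced by Huber (1964), with a diverging level as in Catoni (2012) and a predictable weight as in Ling (2007). Hill (2015) uses negligible trimming for stationary GARCH models. For high-dimensional means of independent vectors, Kock and Preinerstorfer (2023) found a moment-dependent phase transition, and Lou and Wu (2017) and Resende (2024) obtained Gaussian approximations under weak moments by truncation and trimming. Our Gaussian approximation rests on Chernozhukov, Chetverikov and Kato (2015, 2017).

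Section 2 introduces the models, the estimator and the assumptions. Section 3 states the main results, Section 4 makes the bands feasible, and Section 5 gives examples. All proofs are in the appendices.

## 2. Model assumptions and estimators

### 2.1. The model

Let $\zeta_i$, $i\in\mathbb Z$, be i.i.d., let $\theta(\cdot):[0,1]\to\Theta\subset\mathbb R^d$, and write $\theta_i=\theta(i/n)$. We study the two classes considered by KRW.

**Case 1 (tvAR-ARCH).** With $X_i=(Y_{i-1},\dots,Y_{i-r})$ and $\theta=(\alpha_1,\dots,\alpha_k,\beta_0,\dots,\beta_l)$,
$$Y_i=\mu(X_i,\theta_i)+h(X_i,\theta_i)^{1/2}\zeta_i,\qquad \mu(x,\theta)=\sum_{j=1}^k\alpha_jm_j(x),\quad h(x,\theta)=\sum_{j=0}^l\beta_j\nu_j(x).$$
The functions $m_j$ and $\nu_j\ge0$ are known. Put $\mathcal O=\mathbb R^k\times(0,\infty)^{l+1}$ and $D(x)=\sum_jm_j(x)^2/\sum_j\nu_j(x)$.

**Case 2 (tvGARCH).** With $k\ge1$, $l\ge0$ and $\theta=(\alpha_0,\dots,\alpha_k,\beta_1,\dots,\beta_l)$,
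$$Y_i=\sigma_i\zeta_i,\qquad\sigma_i^2=\alpha_0(i/n)+\sum_{j=1}^k\alpha_j(i/n)Y_{i-j}^2+\sum_{j=1}^l\beta_j(i/n)\sigma_{i-j}^2 .$$
Put $\mathcal O=\{\theta\in(0,\infty)^{d}:\sum_j\beta_j<1\}$, $X_i=(Y_{i-1},Y_{i-2},\dots)$, $\mu\equiv0$ and $D\equiv0$. With $\mathcal A_\theta(z)=\sum_{j\ge1}\alpha_jz^j$ and $\mathcal B_\theta(z)=1-\sum_j\beta_jz^j$, define
$$h(x,\theta)=c_0(\theta)+\sum_{j\ge1}c_j(\theta)x_j^2,\qquad c_0=\frac{\alpha_0}{\mathcal B_\theta(1)},\qquad\sum_{j\ge1}c_jz^j=\frac{\mathcal A_\theta(z)}{\mathcal B_\theta(z)} .$$

In both cases, $\tilde Y_i(t)$ denotes the stationary solution with the parameter frozen at $\theta(t)$. We define $\tilde X_i(t)$, $\tilde\sigma_i(t)$ and $\tilde Z_i(t)=(\tilde Y_i(t),\tilde X_i(t))$ accordingly. For $i\le0$ the process equals the stationary solution at $t=0$. The data are $Z_i^c=(Y_i,X_i^c)$, $1\le i\le n$, where $X_i^c$ is $X_i$ with the unobserved entries set to zero.

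### 2.2. The estimator

For $z=(y,x)$, let $\lambda(x,\theta)=\log h(x,\theta)$ and $e(z,\theta)=(y-\mu(x,\theta))/h(x,\theta)^{1/2}$. Fix a smooth concave function $\phi$ on $[0,\infty)$ with $\phi(v)=v$ for $v\le1$ and $\phi'(v)=1/v$ for $v\ge2$. For $\tau\ge1$ define
$$\ell_\tau(z,\theta)=\tfrac12w_\tau(x)\{\phi_\tau(e(z,\theta)^2)+\lambda(x,\theta)\},$$
$$\phi_\tau(v)=\tau\phi(v/\tau),\qquad w_\tau(x)=\min\{1,(2-D(x)/\tau)_+\}.$$
The case $\tau=\infty$ is the Gaussian loss $\ell_\infty=(e^2+\lambda)/2$. The two losses agree whenever $D+e^2\le\tau$.

Let $b=b_n$ be a bandwidth and $N=nb$. Put $x_i=x_i(t)=(i/n-t)/b$ and $I_t=[-1,1]\cap[-t/b,(1-t)/b]$. Fix a degree $q\in\{1,2\}$. For $\eta=(\eta_0,\dots,\eta_q)$ let $P_\eta(x)=\sum_j\eta_jx^j$, and define
$$\mathcal L_n(t,\eta)=\frac1N\sum_{i=1}^nK(x_i)\,\ell_\tau(Z_i^c,P_\eta(x_i)),\qquad E_t=\{\eta:P_\eta(I_t)\subset\Theta\}.$$
Let $\hat\eta(t)$ be any global minimizer of $\mathcal L_n(t,\cdot)$ on $E_t$, and set $\hat\theta(t)=\hat\eta_0(t)$. We use the two levels
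$$\tau_n=\sqrt N/\log n,\qquad \tau_n^+=\sqrt N\log^2n .$$
The choice $\tau=\tau_n$ gives the *tempered estimator*, and $\tau=\infty$ gives the *Gaussian estimator*. The level $\tau_n^+$ serves only to analyze the latter.

### 2.3. Assumptions

**Assumption 2.1.**

1. $\mathbb E\zeta_0=0$, $\mathbb E\zeta_0^2=1$ and $\mathbb E|\zeta_0|^{2p}<\infty$ for some $p>2$.
2. $\Theta\subset\mathcal O$ is compact, and $\theta(\cdot)\in C^3[0,1]$ takes values in its interior.
3. $K$ is a symmetric probability density supported on $[-1,1]$ and continuously differentiable there, with $K(\pm1)=0$.
4. $nb\ge n^{\varepsilon_0}$ for some $\varepsilon_0>0$, and $nb^7\log n\to0$.

**Assumption 2.2 (Case 1).** The function $\nu_0$ is bounded away from zero. There are constants $\kappa_{ij},\kappa'_{ij}\ge0$ such that
$$|m_i(x)-m_i(x')|\le\sum_j\kappa_{ij}|x_j-x_j'|,\qquad|\nu_i(x)^{1/2}-\nu_i(x')^{1/2}|\le\sum_j\kappa'_{ij}|x_j-x_j'|,$$
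$$\sup_t\sum_{j=1}^r\Big(\sum_i|\alpha_i(t)|\kappa_{ij}+\|\zeta_0\|_4\sum_i\beta_i(t)^{1/2}\kappa'_{ij}\Big)<1. \tag{2.1}$$
For every $t$, each of the families $\{m_i(\tilde X_0(t))\}_i$ and $\{\nu_i(\tilde X_0(t))\}_i$ is linearly independent in $L^2$.

In Case 2, the state vector $\mathbf s_i=(Y_i^2,\dots,Y_{i-k+1}^2,\sigma_i^2,\dots,\sigma_{i-l+1}^2)^{\mathsf T}$ satisfies
$$\mathbf s_i=M_i(\theta_i)\mathbf s_{i-1}+\alpha_0(i/n)\upsilon_i .$$
With $f(\theta)=(\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_l)^{\mathsf T}$, the first row of $M_i(\theta)$ is $\zeta_i^2f(\theta)^{\mathsf T}$, row $k+1$ (if $l\ge1$) is $f(\theta)^{\mathsf T}$, and the other rows shift coordinates. The corresponding entries of $\upsilon_i$ are $\zeta_i^2$, $1$ and $0$. The top Lyapunov exponent is
$$\gamma(\theta)=\inf_jj^{-1}\mathbb E\log\|M_j(\theta)\cdots M_1(\theta)\|.$$

**Assumption 2.3 (Case 2).** For every $t$, $\gamma(\theta(t))<0$, and $\mathcal A_{\theta(t)}$ and $\mathcal B_{\theta(t)}$ have no common zero. The variable $\zeta_0^2$ is not constant.

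The condition $\gamma<0$ is necessary for the stationary approximation to exist (Bougerol and Picard, 1992). It follows from the condition of KRW, which makes $\mathbb E\|M_j\cdots M_1\|^2$ decay geometrically. The rest of Assumption 2.3 is the usual identifiability requirement. In Case 1, KRW assume (2.1) with $\|\zeta_0\|_6$ unless the model is homoscedastic.

## 3. Main results

Gradients are taken in $\theta$. Let $a=\nabla\mu/h^{1/2}$ and $g=\nabla\lambda/2$. Evaluating both at $(\tilde X_0(t),\theta(t))$, put
$$V(t)=\mathbb E[aa^{\mathsf T}+2gg^{\mathsf T}],\qquad\Lambda(t)=\operatorname{Var}\{a\zeta_0+g(\zeta_0^2-1)\}.$$
These are the expected Hessian and the score variance of $\ell_\infty$. Fix a $d\times s$ contrast matrix $H$ such that
$$\Sigma(t)=\{H^{\mathsf T}V(t)^{-1}\Lambda(t)V(t)^{-1}H\}^{1/2}$$
is invertible for all $t$. In Case 2 this just means that $H$ has rank $s$.

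Let $U(x)=(1,\dots,x^q)^{\mathsf T}$ and $\Omega_t=\int_{I_t}UU^{\mathsf T}K$. Define
$$K_t(x)=U(0)^{\mathsf T}\Omega_t^{-1}U(x)K(x),\qquad v_t^2=\int_{I_t}K_t^2,\qquad B_n(t)=\frac{b^2}2\theta''(t)\int_{I_t}x^2K_t(x)\,dx .$$
For $q=1$ and $t\in[b,1-b]$ we have $K_t=K$. For $q=2$ the bias $B_n$ vanishes identically.

We abbreviate $\tilde Z_i=\tilde Z_i(i/n)$, $\tilde X_i=\tilde X_i(i/n)$ and $D_i=D(\tilde X_i)$. The values of $a,g$ at $(\tilde X_i,\theta_i)$ are $a_i,g_i$. The window at $t$ is $\mathcal W_t=\{1\le i\le n:|i/n-t|<b\}$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. *With high probability* means with probability $1-O(n^{-c})$.

Throughout, Assumption 2.1 and either Assumption 2.2 or Assumption 2.3 are in force.

### 3.1. A uniform Bahadur representation

The tempered score is
$$\xi_i=-\nabla\ell_\tau(\tilde Z_i,\theta_i)=w_\tau(\tilde X_i)\big[a_i\zeta_i\phi_\tau'(\zeta_i^2)+g_i\{\zeta_i^2\phi_\tau'(\zeta_i^2)-1\}\big]. \tag{3.1}$$
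Call $t$ *regular* if $D_i+\zeta_i^2\le\sqrt N\log n$ for all $i\in\mathcal W_t$.

**Theorem 3.1.** Let $\tau\in[\tau_n,\tau_n^+]$. With high probability, for all $t\in[0,1]$,
$$\Big|\hat\theta(t)-\theta(t)-B_n(t)-\frac{V(t)^{-1}}N\sum_{i=1}^nK_t(x_i)\xi_i\Big|\le C\big(b^3+N^{-1/2}n^{-c}\big). \tag{3.2}$$
Moreover, with high probability, the criteria with $\tau=\infty$ and $\tau=\tau_n^+$ have the same minimizers at every regular $t$.

### 3.2. Simultaneous confidence bands

Let $J$ be either $[0,1]$ or $[b,1-b]$, and let $G_1,\dots,G_n$ be i.i.d. standard normal vectors in $\mathbb R^s$. Put $W_i(t)=K_t(x_i)/v_t$ and
$$\Delta_n=\sup_{t\in J}\frac{\sqrt N}{v_t}\Big|\Sigma(t)^{-1}H^{\mathsf T}\{\hat\theta(t)-\theta(t)-B_n(t)\}\Big|,\qquad\Delta_n^*=\sup_{t\in J}\Big|\frac1{\sqrt N}\sum_{i=1}^nW_i(t)G_i\Big| .$$
Write $u_n=\{2\log(1/b)\}^{1/2}$ and $Q_i=(1+|g_i|)(1+D_i+\zeta_i^2)$.

**Theorem 3.2.**

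(i) The tempered estimator satisfies
$$\sup_{x}|\mathbb P(\Delta_n\le x)-\mathbb P(\Delta_n^*\le x)|\le C\{n^{-c}+(nb^7\log n)^{1/2}\}. \tag{3.3}$$

(ii) There is $\varepsilon_*>0$ such that the Gaussian estimator satisfies (3.3) with $\mathbb P(\max_{i\le n}Q_i>\varepsilon_*\sqrt{N\log n})$ added to the right side.

(iii) Let $q=1$. For the tempered estimator, and for the Gaussian estimator whenever the added term tends to zero,
$$\mathbb P\{u_n(\Delta_n-B_K)\le u\}\to\exp(-2\exp(-u)),\qquad u\in\mathbb R, \tag{3.4}$$
where
$$B_K=u_n+\frac{\log C_K+\frac{s-1}2\log\log(1/b)-\log2}{u_n},\qquad C_K=\frac{\{\int K'^2/(\pi\int K^2)\}^{1/2}}{\Gamma(s/2)} .$$

The bias, the covariance and the constants in (3.4) are those of KRW. Tempering therefore costs nothing to first order.

### 3.3. The exact range of the Gaussian estimator

**Theorem 3.3.** Consider Case 2 with $q=1$ and $\tau=\infty$, and let $\omega>4$.

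(i) If $\mathbb E|\zeta_0|^\omega<\infty$ and $n^{4/\omega}=O(nb\log n)$, then (3.4) holds.

(ii) Suppose that $\mathbb P(|\zeta_0|>x)$ is regularly varying with index $-\omega$. Then (3.4) holds if and only if
$$n\,\mathbb P\big(\zeta_0^2>\sqrt{nb\log n}\big)\to0. \tag{3.5}$$
If the left side of (3.5) tends to infinity, then $\mathbb P(\Delta_n\le2u_n)\to0$. The coverage of the Gumbel band then tends to zero at every nominal level.

**Remark 3.4.** KRW take $q=1$ and minimize over $E^\square=\Theta\times[-Rb,Rb]^d$ instead of $E_t$. If $R>\sup_t|\theta'(t)|_\infty$, then Theorems 3.1–3.3 also hold for this constraint, with $t$ restricted to $[b,1-b]$. The proofs cover both versions.

## 4. Implementational issues

### 4.1. Bias

The local quadratic fit, $q=2$, has $B_n\equiv0$ on all of $[0,1]$. It needs no further correction for any bandwidth allowed by Assumption 2.1, including $b\asymp n^{-1/5}$.

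### 4.2. Estimation of the covariance matrix

Squared scores may have barely more than one moment, so we clip them. Let $\chi(v)=v/\max(1,N^{-1/8}|v|)$ and $\hat\xi_i=-\nabla\ell_\tau(Z_i^c,\hat\theta(i/n))$. Define
$$\hat V(t)=\frac{\sum_iK(x_i)\nabla^2\ell_\tau(Z_i^c,\hat\theta(i/n))}{\sum_iK(x_i)},\qquad\hat\Lambda(t)=\frac{\sum_iK(x_i)\chi(\hat\xi_i)\chi(\hat\xi_i)^{\mathsf T}}{\sum_iK(x_i)} .$$
Let $\hat\Sigma(t)$ be the resulting plug-in estimator.

**Proposition 4.1.** For the tempered estimator, $\sup_{t\in[0,1]}|\hat\Sigma(t)-\Sigma(t)|\le n^{-c}$ with high probability. All parts of Theorem 3.2 remain true with $\hat\Sigma$ in place of $\Sigma$.

### 4.3. Simulated critical values

The law of $\Delta_n^*$ involves no unknown quantity. This leads to the following procedure.

1. Compute $\hat\theta$ with $q=2$ and $\tau=\tau_n$, and then compute $\hat\Sigma$.
2. Obtain the $(1-\alpha)$-quantile $z_{1-\alpha}$ of $\Delta_n^*$, with $J=[0,1]$, by simulation.
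3. Report the band $H^{\mathsf T}\hat\theta(t)+N^{-1/2}v_tz_{1-\alpha}\hat\Sigma(t)\mathbb B_s$, where $\mathbb B_s$ is the unit ball of $\mathbb R^s$.

Proposition 4.1 immediately gives the following.

**Corollary 4.2.** If $b\asymp n^{-\kappa}$ with $1/7<\kappa<1$, this band contains $H^{\mathsf T}\theta(t)$ for all $t\in[0,1]$ with probability $1-\alpha+O(n^{-c})$.

## 5. Examples

**Integrated and infinite-variance models.** For GARCH(1,1), the condition $\gamma<0$ is (1.2). By Jensen's inequality it holds when $\alpha_1+\beta_1=1$, and by continuity it holds near such points. The curve $\alpha_1(t)+\beta_1(t)$ may therefore cross one, and Corollary 4.2 gives a band for it. For ARCH(1) with normal innovations we allow $\alpha_1(t)<3.56$, whereas a finite fourth moment requires $\alpha_1(t)<3^{-1/2}\approx0.58$.

**Student innovations.** In Case 2, let $\zeta_0$ be standardized Student with $\omega>4$ degrees of freedom, and let $b=n^{-\kappa}$. The left side of (3.5) is of order $n^{1-(1-\kappa)\omega/4}(\log n)^{-\omega/4}$. The Gaussian band is thus valid for $1/7<\kappa\le1-4/\omega$, and its coverage tends to zero for larger admissible $\kappa$. The tempered band is valid for all $1/7<\kappa<1$.

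Take $\omega=4.5$, $\kappa=1/5$ and a GARCH(1,1) model with small constant $\alpha_1,\beta_1$. The hypotheses of Theorem 3.3 of KRW hold, but by Theorem 3.3 and Remark 3.4 above its conclusion fails. The discrepancy comes from their Theorem B.2. Under geometric dependence, the coupling rate quoted there approaches $n^{1/4}$ even if the score has only $p<4$ moments, whereas single summands can be of order $n^{1/p}$.

Our results are univariate, and the exponent $c$ is not optimized. For the Gaussian estimator in Case 1 we prove only the sufficient condition of Theorem 3.2(ii).

## Appendix A. Technical tools

We take $n$ large. By decreasing $p$, we may assume that $2<p\le3$ and that (2.1) holds with $\|\zeta_0\|_{2p}$. Fix a compact convex set $\Theta^+\subset\mathcal O$ with $\Theta$ in its interior. Unspecified suprema over $\theta$ refer to $\Theta^+$. Note that $n^{-1}\le b\le n^{-1/7}$, so $u_n^2\asymp\log n$.

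Following Erdős, Knowles and Yau (2013), we write $X\prec Y$ if, for all $\varepsilon,A>0$, the probability that $|X|>n^\varepsilon Y$ for some value of the free indices is $O(n^{-A})$. Polynomially many variables with uniformly bounded moments of every order are $\prec1$.

Let $L=\lceil\log^2n\rceil$. For a function $f_i$ of $(\zeta_j)_{j\le i}$, let $f_i^\circ=\mathbb E[f_i\mid\zeta_{i-L},\dots,\zeta_i]$. Let $f_i^\dagger$ be $f_i$ with all $\zeta_j$, $j<i-L$, replaced by independent copies. Then $\|f_i-f_i^\circ\|_1\le\|f_i-f_i^\dagger\|_1$. We call $(f_i)$ *admissible at level* $T\in[1,n]$ if, uniformly in $i$,
$$\|f_i\|_\omega\le C_\omega T\ \text{ for all }\omega\ge1,\qquad\|f_i-f_i^\circ\|_1=O(n^{-A})\ \text{ for all }A .$$

The next four results are proved in Appendix C.

**Proposition A.1 (Local stationarity).**

(i) In Case 1 there is $\rho<1$ such that
$$\|Z_i^c\|_{2p}+\|\tilde Z_i(t)\|_{2p}\le C,\qquad\|Z_i^c-\tilde Z_i\|_{2p}\le C(n^{-1}+\rho^i),$$
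$$\|\tilde Z_i(t)-\tilde Z_i(t')\|_{2p}\le C|t-t'|,\qquad\|\tilde Z_i-\tilde Z_i^\dagger\|_{2p}\le C\rho^L .$$

(ii) In Case 2, consider the elements
$$R_i^c=\big(\log\sigma_i^2,\lambda(X_i^c,\cdot)\big),\qquad\tilde R_i(t)=\big(\log\tilde\sigma_i(t)^2,\lambda(\tilde X_i(t),\cdot)\big)$$
of $\mathbb R\times C^3(\Theta^+)$. The four bounds of (i) hold with $R$ in place of $Z$ and any $\omega\ge1$ in place of $2p$, with $C$ and $\rho$ depending on $\omega$. Moreover, for some $\varsigma\in(0,1)$,
$$\mathbb E|Y_i|^{2\varsigma}+\mathbb E|\tilde Y_i(t)|^{2\varsigma}\le C,\qquad \mathbb P(|g_i|>x)\le C\exp(-cx).$$

In Case 1, $g_i$ is bounded.

**Lemma A.2 (The loss).** Let $\tau\in[\tau_n,\tau_n^+]$ and $c_0>0$. Put $F_i=1+\min(\tau,D_i+\zeta_i^2)$ and $\xi_i^\infty=a_i\zeta_i+g_i(\zeta_i^2-1)$.

(i) For $j=1,2,3$, $\ \sup_{|\theta-\theta_i|\le n^{-c_0}}|\nabla^j\ell_\tau(\tilde Z_i,\theta)|\prec F_i$.

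(ii) The variables $F_i$, $\xi_i$ and $\nabla^2\ell_\tau(\tilde Z_i,\theta_i)$ are bounded in $L^p$. Further,
$$|\mathbb E\xi_i|+|\mathbb E\nabla^2\ell_\tau(\tilde Z_i,\theta_i)-V(i/n)|\le C\tau^{1-p},\qquad\|\xi_i-\xi_i^\infty\|_2\le C\tau^{1-p/2}.$$

(iii) With high probability, for all $t$ and $j=0,1,2$,
$$\sum_{i\in\mathcal W_t}\sup_\theta|\nabla^j\ell_\tau(Z_i^c,\theta)-\nabla^j\ell_\tau(\tilde Z_i,\theta)|\le\sqrt N\,n^{-c}.$$

(iv) With high probability, for all $i$ and $|\theta-\theta_i|\le n^{-c_0}$,
$$D(X_i^c)+e(Z_i^c,\theta)^2\le C(N^{1/4}+D_i+\zeta_i^2).$$

(v) The arrays $F_i$ and $\nabla^j\ell_\tau(\tilde Z_i,\vartheta_i)$, $j=0,1,2$, are admissible at level $\tau$, uniformly in deterministic $\vartheta_i\in\Theta^+$.

**Lemma A.3 (Concentration).** If $(f_i)$ is admissible at level $T$ and the $k_i$ are bounded deterministic weights, then
$$\sum_{i=1}^nk_i(f_i-\mathbb Ef_i)\prec\Big(\sum_ik_i^2\,\mathbb E|f_i|^2\Big)^{1/2}+T .$$

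By a union bound this holds simultaneously for polynomially many such sums. Every sum to which we apply it is either one of $O(n)$ window sums, or is Lipschitz in its continuous parameters with a constant $\prec n^C$. Passing to a polynomially fine net then makes the bound uniform in those parameters. We use this without further comment.

**Lemma A.4 (Identification).** The functions $V$ and $\Lambda$ are Lipschitz, and $V(t)$ is positive definite. Let $\tau\in[\tau_n,\tau_n^+]$ and $\bar\ell_i=\frac12\mathbb E[w_\tau(\tilde X_i)\{1+\lambda(\tilde X_i,\theta_i)\}]$. Then $\mathbb E\ell_\tau(\tilde Z_i,\theta_i)\le\bar\ell_i$, and
$$\mathbb E\ell_\tau(\tilde Z_i,\theta)-\bar\ell_i\ge c|\theta-\theta_i|^2-C/\tau,\qquad\theta\in\Theta^+ .$$

We also use two published results.

**Lemma A.5** (Chernozhukov, Chetverikov and Kato, 2017, Proposition 2.1 and Lemma A.1; 2015, Theorem 2). Let $S$ be a sum of $k\ge4$ independent centered vectors in $\mathbb R^P$, $P\ge3$, whose entries are bounded by $\delta_1$. Let $G$ be centered Gaussian with variances in $[1/2,2]$. Suppose that the covariance matrices of $S$ and $G$ differ entrywise by at most $\delta_2\le1/4$. Then, with an absolute constant $C$,
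$$\sup_x|\mathbb P(\max_jS_j\le x)-\mathbb P(\max_jG_j\le x)|\le C\{\delta_1^{1/3}\log^{7/6}(Pk)+\delta_2^{1/3}\log^{2/3}(P/\delta_2)\},$$
$$\sup_x\mathbb P(|\max_jG_j-x|\le y)\le Cy\sqrt{\log P},\qquad y>0.$$

**Lemma A.6** (Zhou and Wu, 2010, Lemma 1; restated as Lemma B.1 of KRW). Let $q=1$ and $J=[b,1-b]$. If $b\to0$ and $nb/\log^2n\to\infty$, then (3.4) holds for $\Delta_n^*$.

## Appendix B. Proofs of the theorems

### B.1. Proof of Theorem 3.1

Let $\tilde{\mathcal L}_n$ be $\mathcal L_n$ with $\tilde Z_i$ in place of $Z_i^c$. Put $\eta^*=(b^j\theta^{(j)}(t)/j!)_{0\le j\le q}$. This point is feasible, and for $i\in\mathcal W_t$,
$$r_i:=\theta_i-P_{\eta^*}(x_i)=\mathbf 1_{\{q=1\}}\tfrac12b^2x_i^2\theta''(t)+O(b^3).$$
Since $I_t$ contains $[0,1]$ or $[-1,0]$, the matrices $\Omega_t$ are uniformly positive definite and the feasible sets are uniformly bounded. All Riemann sums below have error $O(1/N)$.

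*Step 1: consistency.* Let $f_i=\ell_\tau(\tilde Z_i,P_\eta(x_i))$. These variables are bounded below by a constant and are admissible at level $\tau$. Splitting at $|f_i|=n^\varepsilon\tau$ gives $\mathbb Ef_i^2\le n^\varepsilon\tau(\mathbb Ef_i+C)$ for every $\varepsilon>0$. Lemma A.3 therefore yields, with high probability and for all feasible $(t,\eta)$,
$$|\tilde{\mathcal L}_n-\mathbb E\tilde{\mathcal L}_n|\le N^{-1/5}(1+|\mathbb E\tilde{\mathcal L}_n|). \tag{B.1}$$
A relative bound is needed here, because the expected loss need not stay bounded away from the true parameter.

Put $\mathcal E(\eta)=\mathbb E\tilde{\mathcal L}_n(t,\eta)-N^{-1}\sum_iK(x_i)\bar\ell_i$, and note that the subtracted term is bounded. Lemmas A.4 and A.2(i),(v) give
$$\mathcal E(\eta^*)\le n^{-c},\qquad\mathcal E(\eta)\ge c|\eta-\eta^*|^2-n^{-c}.$$
By minimality, Lemma A.2(iii) and (B.1), we have $\mathcal E(\hat\eta)\le n^{-c}(1+|\mathcal E(\hat\eta)|)$. Hence, for some $c_0>0$ and with high probability,
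$$|\hat\eta-\eta^*|+\max_{i\in\mathcal W_t}|P_{\hat\eta}(x_i)-\theta_i|<n^{-c_0} \tag{B.2}$$
for all $t$ and all minimizers.

*Step 2: expansion.* Write $\bar\eta=\hat\eta-\eta^*$, so that $P_{\hat\eta}(x_i)-\theta_i=P_{\bar\eta}(x_i)-r_i$. In $\nabla_\eta\mathcal L_n(t,\hat\eta)$, replace $Z_i^c$ by $\tilde Z_i$ using Lemma A.2(iii). Then expand the $i$th score around $\theta_i$.

By Lemmas A.2 and A.3, $N^{-1}\sum_{i\in\mathcal W_t}F_i\prec1$. So the quadratic remainder is at most $n^\varepsilon(|\bar\eta|^2+b^4)$. By the same lemmas and the Lipschitz continuity of $V$, for bounded weights $k_i$,
$$\Big|\frac1N\sum_{i\in\mathcal W_t}k_i\{\nabla^2\ell_\tau(\tilde Z_i,\theta_i)-V(t)\}\Big|\le Cb+n^\varepsilon N^{-1/2}.$$
We apply this with the entries of $K(x_i)U(x_i)U(x_i)^{\mathsf T}$ and of $K(x_i)U(x_i)\otimes r_i/b^2$ as weights. For each small $\varepsilon>0$ we obtain, with high probability and for all $t$,
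$$\nabla_\eta\mathcal L_n(t,\hat\eta)=(\Omega_t\otimes V(t))\bar\eta-\mathcal S_t-\mathcal T_t+\mathcal R_t, \tag{B.3}$$
where
$$\mathcal S_t=\frac1N\sum_iK(x_i)U(x_i)\otimes\xi_i,\qquad\mathcal T_t=\mathbf 1_{\{q=1\}}\frac{b^2}2\Big(\int_{I_t}x^2UK\Big)\otimes V(t)\theta''(t),$$
$$|\mathcal R_t|\le C\{b^3+N^{-1/2}n^{-c}+(b+n^\varepsilon N^{-1/2})|\bar\eta|+n^\varepsilon|\bar\eta|^2\}.$$
Also $\mathcal S_t\prec N^{-1/2}$, because $\tau^{1-p}\le N^{-1/2}n^{-c}$.

By (B.2), the segment from $\hat\eta$ to $\eta^*$ is feasible, both for $E_t$ and for $E^\square$. Hence $\bar\eta^{\mathsf T}\nabla_\eta\mathcal L_n(t,\hat\eta)\le0$. Insert (B.3) and absorb the terms of $\mathcal R_t$ that contain $\bar\eta$. This gives
$$|\bar\eta|\le C(b^2+n^\varepsilon N^{-1/2}), \tag{B.4}$$
and therefore $|\mathcal R_t|\le C(b^3+N^{-1/2}n^{-c})$.

For $E_t$, the point $\hat\eta$ is interior, so (B.3) vanishes. Solving for the first block of $\bar\eta$ gives (3.2). For $E^\square$, the first block of (B.3) vanishes. This is enough, since $\Omega_t$ is diagonal when $q=1$ and $t\in[b,1-b]$.

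*Step 3: the Gaussian loss.* Let $t$ be regular and $\tau=\tau_n^+$. By Lemma A.2(iv), $w_\tau(X_i^c)=1$ on $\mathcal W_t$. Thus $\ell_\infty(Z_i^c,\theta)\ge\ell_\tau(Z_i^c,\theta)$ for all $\theta$, and by the same lemma equality holds when $|\theta-\theta_i|\le n^{-c_0}$. The Gaussian criterion therefore dominates the $\tau$-criterion and, by (B.2), equals it at each minimizer of the latter. So the two criteria have the same minimizers. ∎

### B.2. Proof of Theorem 3.2

The idea is that large scores affect few windows, and these windows are unlikely to contain the maximum.

Let $\tau\in\{\tau_n,\tau_n^+\}$ and $A(t)=\Sigma(t)^{-1}H^{\mathsf T}V(t)^{-1}$. Then $A$ is Lipschitz and $A\Lambda A^{\mathsf T}$ is the identity. The weights $W_i(t)$ are bounded, vanish off $\mathcal W_t$, are $C/b$-Lipschitz in $t$, and satisfy $N^{-1}\sum_iW_i(t)^2=1+O(1/N)$. Put
$$\bar S_n(t)=N^{-1/2}\sum_iW_i(t)A(t)\xi_i .$$

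*Step 1: truncation.* Fix $p'\in(2,p)$, and let $T=N^{1/p'}$ and $\delta=p/p'-1>0$. Call $i$ *large* if $|\xi_i^\circ|>T$. This event has probability at most $CT^{-p}=CN^{-1-\delta}$. Let $y_i$ be $\xi_i^\circ\mathbf 1\{|\xi_i^\circ|\le T\}$ minus its mean, and put
$$S_n(t)=N^{-1/2}\sum_iW_i(t)A(t)y_i.$$
The subtracted mean is $O(\tau^{1-p}+T^{1-p})=O(N^{-1/2}n^{-c})$. Hence, with high probability and for all $t$,
$$\bar S_n(t)=S_n(t)+N^{-1/2}\sum_{i\text{ large}}W_i(t)A(t)\xi_i+O(n^{-c}). \tag{B.5}$$

The $y_i$ are $L$-dependent, and $\|y_i-\xi_i^\infty\|_2\le n^{-c}$ by Lemma A.2(ii),(v). Since the $\xi_i^\infty$ are martingale differences,
$$\operatorname{Cov}(y_i,y_j)=\mathbf 1_{\{i=j\}}\Lambda(i/n)+O(n^{-c})\mathbf 1_{\{|i-j|\le L\}}. \tag{B.6}$$

*Step 2: Gaussian approximation of $S_n$.* Split $\{1,\dots,n\}$ into blocks of length $B=\lceil(\sqrt N/T)^{1/2}\rceil$, separated by gaps of length $L$. By Lemma A.3, the gaps contribute $\prec(L/B)^{1/2}+T/\sqrt N\le n^{-c}$ to $S_n(t)$. The block contributions are independent and bounded by $CBT/\sqrt N\le n^{-c}$. By (B.6), the covariance of their sum at $(t,t')$ is $N^{-1}\sum_iW_i(t)W_i(t')$ times the identity, up to $O(n^{-c})$.

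Write $|S_n(t)|=\sup_{|u|=1}u^{\mathsf T}S_n(t)$, and discretize $t$ and $u$ with mesh $n^{-5}$. The error is $\prec n^{-1}$, both for $S_n$ and for its Gaussian counterpart. Lemma A.5 now gives
$$\sup_x|\mathbb P(\sup_J|S_n|\le x)-\mathbb P(\Delta_n^*\le x)|\le Cn^{-c}, \tag{B.7}$$
$$\sup_x\mathbb P(|\Delta_n^*-x|\le y)\le C(y\sqrt{\log n}+n^{-c}). \tag{B.8}$$

The Gaussian process is independent at the points $b,3b,5b,\dots$. For fixed $\varepsilon\in(0,1/4)$, it follows that $\mathbb P\{\Delta_n^*\le(1-\varepsilon/4)u_n\}\le\exp(-b^{-c})$. By (B.7), with high probability,
$$\sup_J|S_n|>(1-\varepsilon/4)u_n. \tag{B.9}$$

*Step 3: a single window.* Uniformly in $t_0$,
$$\mathbb P\Big\{\sup_{|t-t_0|\le b}|S_n(t)|>(1-\varepsilon)u_n\Big\}\le b^{1-3\varepsilon}. \tag{B.10}$$
Indeed, Lemma A.3 gives $S_n(t)-S_n(t')\prec b^{\varepsilon/2}$ for $|t-t'|\le b^{1+\varepsilon/2}$. So it is enough to consider $O(b^{-\varepsilon/2})$ values of $t$, and $O(\log^sn)$ directions forming a $(1/\log n)$-net of the sphere. For each pair, discard the gaps and apply Bernstein's inequality to the blocks. The variance is $1+o(1)$ and the summands are at most $n^{-c}$, so the probability is at most $b^{(1-\varepsilon)^2-o(1)}$. Since $(1-\varepsilon)^2-\varepsilon/2>1-3\varepsilon$, (B.10) follows. The same net argument, with Gaussian tails, proves (B.10) for the Gaussian process.

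*Step 4: windows containing a large index.* Remove from $S_n$ the terms $y_j$ with $|j-i|\le L$. This changes $S_n$ by at most $CLT/\sqrt N\le1$, and what remains is independent of the event that $i$ is large. Consequently,
$$\mathbb P\Big\{\exists\,i\text{ large}:\sup_{|t-i/n|\le b}|S_n(t)|>(1-\varepsilon)u_n+2\Big\}\le CnN^{-1-\delta}b^{1-3\varepsilon}=CN^{-\delta}b^{-3\varepsilon}. \tag{B.11}$$
Fix $\varepsilon=\delta\varepsilon_0/6$, so that this is $O(n^{-c})$.

We next bound the number of large indices in a window. By (3.1),
$$|\xi_i|\le C\{\sqrt\tau|\zeta_i|+|g_i|(1+\zeta_i^2)\}.$$
Since $g_i\prec1$ and $T\ge N^{1/3}$, with high probability every large $i$ has $|\zeta_i|>N^{1/13}$. For an integer $k_0$, consider two events.

- Some $L+1$ consecutive indices include $k_0$ with $|\zeta_i|>N^{1/13}$. This has probability at most $n(CLN^{-4/13})^{k_0}$.
- Some window contains $k_0$ large indices at mutual distances greater than $L$. This has probability at most $Cn(CN^{-\delta})^{k_0}$.

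Both probabilities are $O(1/n)$ for a large constant $k_0$. Outside these events, no window contains more than $k_0^2$ large indices.

Suppose now that
$$\max_i|\xi_i|\le\varepsilon_1\sqrt{N\log n} \tag{B.12}$$
for a sufficiently small constant $\varepsilon_1$. If $\mathcal W_t$ contains a large index, then (B.5) and (B.11) bound both $|S_n(t)|$ and $|\bar S_n(t)|$ by $(1-\varepsilon/2)u_n$. At all other $t$, the two processes differ by $O(n^{-c})$. In view of (B.9), on the event (B.12) and outside an event of probability $O(n^{-c})$,
$$\sup_J|\bar S_n|=\sup_J|S_n|+O(n^{-c}). \tag{B.13}$$

*Step 5: conclusion.* For $\tau=\tau_n$, (3.1) gives $|\xi_i|\le C\tau_n(1+|g_i|)$. By Proposition A.1, $\max_i|g_i|\le C\log n$ with high probability, so (B.12) holds. By Theorem 3.1 and (B.13), with high probability,
$$\big|\Delta_n-\sup_J|S_n|\big|\le C\{(nb^7)^{1/2}+n^{-c}\}.$$
Part (i) follows from (B.7) and (B.8).

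For (ii), take $\tau=\tau_n^+$ and note that $|\xi_i|\le CQ_i$. If $\max_iQ_i\le\varepsilon_*\sqrt{N\log n}$ with $\varepsilon_*$ small, then (B.12) holds and every $t$ is regular. The same argument applies, using the last part of Theorem 3.1.

Part (iii) for $J=[b,1-b]$ follows from Lemma A.6. By the Gaussian version of (B.10), the supremum over $[0,b]\cup[1-b,1]$ is below $(1-\varepsilon)u_n$ with probability tending to one. Hence the limit is the same for $J=[0,1]$. ∎

### B.3. Proof of Theorem 3.3

Put $z_n=\sqrt{N\log n}$ and $\bar F(x)=\mathbb P(\zeta_0^2>x)$. Here $Q_i=(1+|g_i|)(1+\zeta_i^2)$. The two factors are independent, and the first has uniformly bounded moments of every order.

*Sufficiency.* In (i), the variables $Q_i^{\omega/2}$ are uniformly integrable. Hence $\sum_i\mathbb P(Q_i>\varepsilon_*z_n)=o(nz_n^{-\omega/2})=o(1)$. In (ii), Potter's bound gives $\bar F(x/y)\le Cy^\omega\bar F(x)$ for all large $x$ and all $y\ge1$. Conditioning on $g_i$, we get $\mathbb P(Q_i>\varepsilon_*z_n)\le C\bar F(z_n)$. In both cases Theorem 3.2(iii) applies.

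*Necessity.* Suppose that $n\bar F(z_n)$ is bounded away from zero along a subsequence, to which we restrict. Use the notation of Section B.2 with $\tau=\tau_n^+$. Choose $x_*$ with $K(x_*)>0$, and put $t_j=j/n-bx_*$ for $j\in[n/4,3n/4]$.

We have $\mathbb E|A(j/n)g_j|^2=s/(\mathbb E\zeta_0^4-1)$. By Proposition A.1 and the Paley–Zygmund inequality, $\mathbb P(|A(t_j)g_j^\circ|\ge c_1)\ge c_1$ for some $c_1>0$. For a large constant $C_*$, let $\mathcal G_j$ be the event that
$$C_*z_n<\zeta_j^2\le2C_*z_n,\qquad|A(t_j)g_j^\circ|\ge c_1,\qquad\max_{0<|i-j|\le2N}\zeta_i^2\le N^{1/p}\log n .$$
The first condition has probability $p_n\sim(1-2^{-\omega/2})C_*^{-\omega/2}\bar F(z_n)$ and is independent of the other two. The third fails with probability $O(\log^{-p}n)$. Hence $\mathbb P(\mathcal G_j)\ge c_1p_n/2$, while $\mathbb P(\mathcal G_j\cap\mathcal G_{j'})\le p_n^2$ for $j\ne j'$.

Take $c_2\le c_1/2$ so small that $n'=\lfloor c_2/p_n\rfloor\le n/3$. By Bonferroni's inequality, the union of the $\mathcal G_j$ over $n'$ consecutive indices has probability bounded away from zero. If $n\bar F(z_n)\to\infty$, then $n'+N=o(n)$. In that case $[n/4,3n/4]$ contains a diverging number of such stretches at mutual distances greater than $4N$. Their unions are independent, so $\mathbb P(\bigcup_j\mathcal G_j)\to1$.

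On $\mathcal G_j$, the point $t_j$ is regular and $\xi_j=g_j(\zeta_j^2-1)$. Outside a single event of vanishing probability, the following also hold whenever $\mathcal G_j$ occurs:

- $|A(t_j)g_j|\ge c_1/2$;
- $j$ is the only large index in $\mathcal W_{t_j}$, because $g_i\prec1$ and $p'<p$;
- $\sup_J|S_n|\le2u_n$, by (B.7) and the Gumbel limit of $\Delta_n^*$.

Theorem 3.1 and (B.5) then give
$$\Delta_n\ge cC_*\sqrt{\log n}-2u_n-1,$$
with $c$ independent of $C_*$. For large $C_*$ this exceeds $2u_n$. So $\mathbb P(\Delta_n>2u_n)$ is bounded away from zero, which contradicts (3.4). If $n\bar F(z_n)\to\infty$, this probability tends to one. ∎

### B.4. Proof of Proposition 4.1

Let $\tau\in\{\tau_n,\tau_n^+\}$. Since $nb^7\le1$, we have $b^2\le N^{-1/3}$. Thus (B.4) gives $\max_i|\hat\theta(i/n)-\theta_i|\le CN^{-1/3}$ with high probability. By Lemma A.2(i),(iii), for $j=1,2$ and all $t$,
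$$\frac1N\sum_{i\in\mathcal W_t}|\nabla^j\ell_\tau(Z_i^c,\hat\theta(i/n))-\nabla^j\ell_\tau(\tilde Z_i,\theta_i)|\le n^\varepsilon N^{-1/3}.$$
The map $v\mapsto\chi(v)\chi(v)^{\mathsf T}$ is $2N^{1/8}$-Lipschitz and bounded by $N^{1/4}$. At a cost of $O(n^{-c})$, we may therefore replace the summands of $\hat V$ and $\hat\Lambda$ by $\nabla^2\ell_\tau(\tilde Z_i,\theta_i)$ and $\chi(\xi_i)\chi(\xi_i)^{\mathsf T}$.

Both arrays are admissible at level $\tau$. By Lemma A.2(ii), their means on $\mathcal W_t$ are $V(t)+O(n^{-c})$ and $\Lambda(t)+O(n^{-c})$. Lemma A.3 gives the first claim.

Replacing $\Sigma$ by $\hat\Sigma$ thus multiplies $\Delta_n$ by $1+O(n^{-c})$. Since $\Delta_n^*\le\log n$ with high probability, (B.8) shows that (3.3) is preserved. For the Gaussian estimator, Step 3 of Section B.1 shows that all quantities equal those for $\tau_n^+$ when every $t$ is regular. ∎

## Appendix C. Proofs of the auxiliary results

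### C.1. Proof of Proposition A.1

(i) Let $\Psi_t(x,\zeta)=\mu(x,\theta(t))+h(x,\theta(t))^{1/2}\zeta$. If $X,X'$ are independent of $\zeta_0$, Assumption 2.2 gives, with some $\rho<1$,
$$\|\Psi_t(X,\zeta_0)-\Psi_{t'}(X',\zeta_0)\|_{2p}\le\rho\max_{j\le r}\|X_j-X_j'\|_{2p}+C|t-t'|(1+\|X'\|_{2p}).$$
Taking $t=t'$, the backward iterations converge geometrically in $L^{2p}$. This gives the stationary solution, its moment bound and the coupling bound. Stationarity then gives the Lipschitz bound in $t$.

Finally, $d_i=\|Y_i-\tilde Y_i(t)\|_{2p}$ satisfies $d_i\le\rho\max_{j\le r}d_{i-j}+C|i_+/n-t|$. Iteration yields $d_i\le C(|i_+/n-t|+1/n)$. The zero initial values affect only $i\le r$.

(ii) *Step 1: uniform contraction.* Call a sequence $\mathbf u=(u_0,u_1,\dots)$ in $[0,1]$ *slow* if $|u_j-u_{j+1}|\le1/n$ for all $j$. We claim that, for some $\varsigma\in(0,1)$ and $\rho<1$ and all slow sequences,
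$$\mathbb E\|M_1(\theta(u_1))\cdots M_j(\theta(u_j))\|^\varsigma\le C\rho^j. \tag{C.1}$$

For each $t$, some product of $j_t$ matrices frozen at $\theta(t)$ has negative expected log norm. Its norm is integrable, so it has a moment of some small order $\varsigma_t$ that is less than one. By dominated convergence, this moment stays below some $\rho_t<1$ when the $j_t$ time arguments vary freely within a distance $2\delta_t$ of $t$.

Cover $[0,1]$ by finitely many intervals $(t-\delta_t,t+\delta_t)$, and let $\varsigma$ be the smallest of the corresponding $\varsigma_t$. For large $n$, a slow sequence starting in such an interval stays within $2\delta_t$ of $t$ for $j_t$ steps. Cut the product into consecutive blocks of these lengths. Submultiplicativity, independence and Jensen's inequality give (C.1).

*Step 2: the log volatility.* For slow $\mathbf u$, put $\sigma_i^2(\mathbf u)=\sum_{j\ge0}\Pi_j$, where $\Pi_0=\alpha_0(u_0)$ and
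$$\Pi_j=\alpha_0(u_j)\,f(\theta(u_0))^{\mathsf T}M_{i-1}(\theta(u_1))\cdots M_{i-j+1}(\theta(u_{j-1}))\,\upsilon_{i-j}.$$
The choice $u_j=(i-j)_+/n$ gives $\sigma_i^2$, and $u_j\equiv t$ gives $\tilde\sigma_i(t)^2$. By (C.1), $\mathbb E\Pi_j^\varsigma\le C\rho^j$. So $\sigma_i^2(\mathbf u)$ is bounded below and has a bounded moment of order $\varsigma$, and its logarithm has bounded moments of all orders. The terms with $j\le L$ are not affected by coupling, whence
$$\mathbb E|\sigma_i^2(\mathbf u)-\sigma_i^2(\mathbf u)^\dagger|^\varsigma\le C\rho^L. \tag{C.2}$$
This holds for any lag in place of $L$.

Each $\Pi_j$ is a polynomial of degree at most $j+1$ in the parameter values, with *nonnegative* coefficients. These values are bounded away from zero. Join two slow sequences $\mathbf u,\mathbf u'$ by a straight line, whose points are again slow. Along this line,
$$|\partial\Pi_j|\le C(j+1)\max_{j'\le j}|u_{j'}-u'_{j'}|\;\Pi_j .$$
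Moreover, $\Pi_j/\sigma_i^2\le\min(1,C\Pi_j)$, and the $L^\omega$ norm of this bound is at most $C\rho^{j/\omega}$. Differentiate the logarithm of a partial sum along the line, integrate, and pass to the limit. We obtain
$$\|\log\sigma_i^2(\mathbf u)-\log\sigma_i^2(\mathbf u')\|_\omega\le C\sum_{j\ge0}(j+1)\rho^{j/\omega}\max_{j'\le j}|u_{j'}-u'_{j'}| .$$
In particular, for all $j\ge0$,
$$\Big\|\log\frac{\sigma_{i-j}^2}{\tilde\sigma_{i-j}(i/n)^2}\Big\|_\omega\le C_\omega\frac{j+1}n,\qquad\Big\|\log\frac{\tilde\sigma_i(t)^2}{\tilde\sigma_i(t')^2}\Big\|_\omega\le C_\omega|t-t'|. \tag{C.3}$$

*Step 3: the fitted log volatility.* For $j\ge1$, $c_j(\theta)$ is a polynomial of degree at most $j$ with nonnegative coefficients. On $\Theta^+$, its derivatives of order $o\le3$ are therefore bounded by $Cj^oc_j$. Those of $c_0$ are bounded by $Cc_0$. Cauchy's estimate gives $c_j\le C\rho^j$.

Let $x,x'$ be any two of the regressor sequences to be compared. Put
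$$\pi_j=\min\{1,C\rho^j(x_j^2+x_j'^2)\},\qquad\Xi=1+\sum_{j\ge1}j^3\pi_j .$$
By Step 2, $\|\pi_j\|_\omega$ decays geometrically for every $\omega$, so $\Xi$ has bounded moments of all orders. At any point whose squared coordinates lie between those of $x$ and $x'$, we have $c_jx_j^2/h\le\pi_j$ and $|\nabla^oh|/h\le C\Xi$. For $1\le o\le3$, $\nabla^o\lambda$ is a polynomial of degree at most three in the latter ratios. Hence
$$|\nabla^o\lambda|\le C\Xi^3\quad(1\le o\le3),\qquad\Big|\frac{\partial\nabla^o\lambda}{\partial(x_j^2)}\Big|\le Cj^3\Xi^3\frac{c_j}h\quad(0\le o\le3).$$
Since $h\ge c$ and $\mathbb E\sup_\theta h^\varsigma\le C$, the moment bounds for $R$ follow.

Suppose that $x_j=\zeta_{i-j}\sigma_{i-j}$ and $x_j'=\zeta_{i-j}\sigma'_{i-j}$ share their innovations. Geometric interpolation of the squared coordinates then gives
$$|\lambda(x,\cdot)-\lambda(x',\cdot)|_{C^3}\le C\Xi^3\sum_jj^3\pi_j\,|\log\sigma_{i-j}^2-\log\sigma_{i-j}'^2| .$$
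With (C.3) and Hölder's inequality, this proves the Lipschitz bound in $t$. It also proves the bound $C/n$ between $X_i$ and $\tilde X_i$.

For general $x,x'$, linear interpolation gives
$$|\lambda(x,\cdot)-\lambda(x',\cdot)|_{C^3}\le C\Xi^3\sum_jj^3\rho^j|x_j^2-x_j'^2| .$$
For some $\rho_1<1$, the last sum has $\varsigma$th moment $O(\rho_1^i)$ when $(x,x')=(X_i,X_i^c)$. By (C.2), it has $\varsigma$th moment $O(\rho_1^L)$ when $(x,x')=(\tilde X_i,\tilde X_i^\dagger)$. The left side has bounded moments of all orders, so interpolation of moments gives geometric bounds in every $L^\omega$. The same interpolation applied to (C.2) handles the coupling of $\log\tilde\sigma_i^2$.

Finally, the ratios $c_jx_j^2/h$ sum to at most one. So for every integer $j_0\ge1$,
$$|g_i|\le C\Big(j_0+\sum_{j>j_0}j\pi_j\Big).$$
The mean of the last sum is exponentially small in $j_0$. Markov's inequality gives the tail bound for $g_i$. ∎

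### C.2. Proof of Lemma A.2

Let $\Upsilon(x)=1+\max_{1\le j\le3}\sup_\theta|\nabla^j\lambda(x,\theta)|$. It is bounded in Case 1. In Case 2 it has bounded moments of all orders at $X_i^c$ and $\tilde X_i$.

*An envelope.* Since $\mu$ is linear in $\theta$, we have $|\nabla^je|\le C\Upsilon^j(\sqrt D+|e|)$. Write $\phi_\tau(e^2)=\tau\Phi(e/\sqrt\tau)$ with $\Phi(u)=\phi(u^2)$. Then $|\Phi'(u)|\le2|u|$, and $|\Phi^{(j)}(u)|\le C(1+|u|)^{-j}$ for $j=1,2,3$. Also $D\le2\tau$ wherever $w_\tau>0$. The chain rule gives
$$|\nabla^j\ell_\tau|\le C\Upsilon^3\{1+\min(\tau,D+e^2)\},\qquad j=1,2,3, \tag{C.4}$$
and this also holds for $\tau=\infty$.

*Lipschitz bounds.* In Case 1, the functions $\lambda,\nabla\lambda,\nabla^2\lambda$ have bounded gradients in the vector $(\nu_j^{1/2})_j$, because $\nu_0\ge c$. They are therefore Lipschitz in $x$. Along any line in $z$, almost everywhere and for $j\le2$,
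$$|\partial e|\le C(1+|e|),\quad|\partial D|\le C(1+D),\quad|\partial w_\tau|\le C,\quad|\nabla^je|+|\partial\nabla^je|\le C(1+|z|).$$
In addition, $\tau^{-1/2}|\Phi'''(e/\sqrt\tau)|\,|\nabla e|\le C$ wherever $w_\tau>0$. Hence, for $j\le2$,
$$|\nabla^j\ell_\tau(z,\theta)-\nabla^j\ell_\tau(z',\theta)|\le C(1+|z|+|z'|)^2|z-z'|. \tag{C.5}$$

In Case 2, $e^2=\zeta_i^2\exp(\log\sigma_i^2-\lambda)$, and the first three derivatives of $v\mapsto\phi_\tau(\zeta_i^2\exp v)$ are bounded by $C\tau$. For two observations with the same $\zeta_i$, and for $j\le2$, we get
$$|\nabla^j\ell_\tau(z,\theta)-\nabla^j\ell_\tau(z',\theta)|\le C\tau(1+|R|+|R'|)^2|R-R'|. \tag{C.6}$$

(i) In Case 1, $e(\tilde Z_i,\theta)^2\le C(D_i+\zeta_i^2)$ for all $\theta$. In Case 2, $e(\tilde Z_i,\theta)^2\le\zeta_i^2\exp\{\Upsilon(\tilde X_i)|\theta-\theta_i|\}$ and $\Upsilon(\tilde X_i)\prec1$. Now use (C.4).

(ii) At $\theta_i$ we have $e=\zeta_i$. The variable $\Upsilon(\tilde X_i)^3(1+D_i+\zeta_i^2)$ is bounded in $L^p$, and by (C.4) it dominates the derivatives of $\ell_\tau$ and $\ell_\infty$ up to a constant. These derivatives agree unless $D_i+\zeta_i^2\ge\tau$, an event of probability $O(\tau^{-p})$. Apply Hölder's inequality.

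(iv) For $i\le L$, the moment bounds of Proposition A.1 show that $D+\sup_\theta e^2\le N^{1/4}$ with high probability, both at $Z_i^c$ and at $\tilde Z_i$. For $i>L$, with high probability, $|Z_i^c-\tilde Z_i|\le1$ in Case 1 and $|R_i^c-\tilde R_i|\le1$ in Case 2. By the Lipschitz bounds above, passing from $\tilde Z_i$ to $Z_i^c$ then changes $1+D+e^2$ by at most a constant factor. Combine this with the bounds on $e$ in the proof of (i).

(iii) In Case 1, (C.5) and Proposition A.1 show that the sum over all $i\le n$ has bounded expectation. Markov's inequality finishes this case. In Case 2, by (C.6), the terms with $i>L$ contribute $\prec N\tau/n=b\tau$ to any window. By (C.4) and the proof of (iv), the terms with $i\le L$ contribute at most $n^\varepsilon N^{1/4}$ with high probability.

(v) The moment bounds follow from (C.4) and from
$$|\ell_\tau|\le C\tau\{1+\log(1+e^2)\}+|\lambda| .$$
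The coupling bounds follow from (C.5), (C.6), the bound on $\partial D$ and Proposition A.1, because $\rho^L=O(n^{-A})$ for every $A$. ∎

### C.3. Proof of Lemma A.3

Replacing $f_i$ by $f_i^\circ$ changes the sum by at most $1$ with probability $1-O(n^{-A})$. Within each residue class modulo $L+1$, the $f_i^\circ$ are independent. For $\omega\ge2$, Rosenthal's inequality gives
$$\Big\|\sum_ik_i(f_i^\circ-\mathbb Ef_i)\Big\|_\omega\le C_\omega L\Big\{\Big(\sum_ik_i^2\,\mathbb E|f_i|^2\Big)^{1/2}+n^{1/\omega}T\Big\}.$$
Apply Markov's inequality with large $\omega$. ∎

### C.4. Proof of Lemma A.4

By Proposition A.1, the values of $a$ and $g$ at $(\tilde X_0(t),\theta(t))$ are Lipschitz in $t$ in $L^2$. In Case 1 this uses $|\partial a|\le C(1+|x|)$ and the fourth moments. Hence $V$ and $\Lambda$ are Lipschitz.

We use two facts about the stationary model. First, $V(t)$ is positive definite. Second, if $\theta\in\mathcal O$ gives the same $\mu$ and $h$ at $\tilde X_0(t)$ as $\theta(t)$ almost surely, then $\theta=\theta(t)$. In Case 1 both follow from linear independence. In Case 2 they are established in the proofs of Theorems 2.1 and 2.2 of Francq and Zakoïan (2004), under the conditions of Assumption 2.3.

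Evaluating all functions at $\tilde X_0(t)$, write $e(\tilde Z_0(t),\theta)=u+v\zeta_0$, where
$$u=\frac{\mu(\theta(t))-\mu(\theta)}{h(\theta)^{1/2}},\qquad v=\Big\{\frac{h(\theta(t))}{h(\theta)}\Big\}^{1/2} .$$
We claim that, uniformly in $t$ and $\theta\in\Theta^+$,
$$\mathbb E\min(1,u^2+\log^2v)\ge c|\theta-\theta(t)|^2. \tag{C.7}$$
If not, the ratio of the two sides tends to zero along a sequence $(t_j,\vartheta_j)\to(t,\vartheta)$. Along a subsequence, $\mu(\tilde X_0(t_j),\cdot)$ and $\lambda(\tilde X_0(t_j),\cdot)$ converge almost surely in $C^1(\Theta^+)$. If $\vartheta\ne\theta(t)$, Fatou's lemma contradicts the second fact. If $\vartheta=\theta(t)$, we may assume that the normalized differences $\vartheta_j-\theta(t_j)$ converge to a unit vector. By Fatou's lemma this vector is almost surely orthogonal to $a$ and $g$, which contradicts the first fact.

Next we show that, for deterministic $u\in\mathbb R$, $v>0$ and large $\tau$,
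$$\psi_\tau(u,v):=\mathbb E\phi_\tau((u+v\zeta_0)^2)-2\log v-1\ge c\min(1,u^2+\log^2v)-C/\tau. \tag{C.8}$$
There are three regions.

- If $\log v\le-1$, then $\psi_\tau\ge1$.
- By the Paley–Zygmund inequality, $\mathbb P\{|u+v\zeta_0|\ge\delta(|u|+v)\}\ge\delta$ for some fixed $\delta>0$. By concavity, $\phi_\tau$ is nondecreasing in $\tau$. For $\tau\ge2/\delta$, the expectation in (C.8) is thus at least $4\log(|u|+v)-C$. So $\psi_\tau\ge1$ when $|u|+v$ exceeds a constant.
- On the remaining compact set, $0\le y-\phi_\tau(y)\le y^2/\tau$ gives $\psi_\tau\ge u^2+v^2-1-2\log v-C/\tau$.

This proves (C.8). Conditioning on $\tilde X_i$, we have
$$\mathbb E\ell_\tau(\tilde Z_i,\theta)-\bar\ell_i=\tfrac12\mathbb E[w_\tau(\tilde X_i)\psi_\tau(u,v)].$$
Since $\mathbb E\{1-w_\tau(\tilde X_i)\}\le C/\tau$, the lower bound follows from (C.7) and (C.8). The upper bound at $\theta_i$ follows from $\phi_\tau(y)\le y$. ∎

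## References

Bardet, J.-M., Doukhan, P. and Wintenberger, O. (2022). Contrast estimation of time-varying infinite memory processes. *Stochastic Process. Appl.* 152, 32–85.

Berkes, I., Horváth, L. and Kokoszka, P. (2003). GARCH processes: structure and estimation. *Bernoulli* 9, 201–227.

Bougerol, P. and Picard, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. *J. Econometrics* 52, 115–127.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. Henri Poincaré Probab. Stat.* 48, 1148–1185.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* 162, 47–70.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45, 2309–2352.

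Dahlhaus, R., Richter, S. and Wu, W. B. (2019). Towards a general theory for nonlinear locally stationary processes. *Bernoulli* 25, 1013–1044.

Dahlhaus, R. and Subba Rao, S. (2006). Statistical inference for time-varying ARCH processes. *Ann. Statist.* 34, 1075–1114.

Erdős, L., Knowles, A. and Yau, H.-T. (2013). Averaging fluctuations in resolvents of random band matrices. *Ann. Henri Poincaré* 14, 1837–1926.

Francq, C. and Zakoïan, J.-M. (2004). Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. *Bernoulli* 10, 605–637.

Gao, J., Peng, B., Wu, W. B. and Yan, Y. (2024). Time-varying multivariate causal processes. *J. Econometrics* 240. arXiv:2206.00409.

Hill, J. B. (2015). Robust estimation and inference for heavy tailed GARCH. *Bernoulli* 21, 1629–1669.

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35, 73–101.

Karmakar, S., Richter, S. and Wu, W. B. (2022). Simultaneous inference for time-varying models. *J. Econometrics* 227, 408–428. arXiv:2011.13157.

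Kock, A. B. and Preinerstorfer, D. (2023). A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. arXiv:2310.12863.

Kristensen, D. and Lee, Y. J. (2019). Local polynomial estimation of time-varying parameters in nonlinear models. arXiv:1904.05209.

Ling, S. (2007). Self-weighted and local quasi-maximum likelihood estimators for ARMA-GARCH/IGARCH models. *J. Econometrics* 140, 849–873.

Lou, Z. and Wu, W. B. (2017). Simultaneous inference for high dimensional mean vectors. arXiv:1704.04806.

Resende, L. (2024). Robust high-dimensional Gaussian and bootstrap approximations for trimmed sample means. arXiv:2410.22085.

Subba Rao, S. (2006). On some nonstationary, nonlinear random processes and their stationary approximations. *Adv. Appl. Probab.* 38, 1155–1172.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102, 14150–14154.

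Zhou, Z. and Wu, W. B. (2010). Simultaneous inference of linear models with time varying coefficients. *J. R. Stat. Soc. Ser. B* 72, 513–531.
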